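\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\def\oM{\overline{\mathcal{M}}}
\def\cM{{\mathcal{M}}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\one{{\bf 1}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\def\qed{{\hfill $\Diamond$}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\title{A converse to the Givental--Teleman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A semisimple Cohomological Field Theory (CohFT) with unit takes tautological
values and is determined by its descendent integrals. We show that every
non-semisimple Frobenius algebra underlies distinct CohFTs with unit which have
the same descendent integrals. Unless all local factors of the algebra belong to
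a short explicit list, one of these theories can be chosen non-tautological.
Such deformations also exist for the Gromov--Witten theory of every nonsingular
projective threefold with nef canonical class.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Cohomological field theories}\label{axioms}
For $2g-2+n>0$, the moduli spaces of stable curves are related by the forgetful
and gluing maps
$$p:\oM_{g,n+1}\to\oM_{g,n}\,,\qquad q:\oM_{g-1,n+2}\to\oM_{g,n}\,,$$
$$r:\oM_{g_1,n_1+1}\times\oM_{g_2,n_2+1}\to\oM_{g,n}\,.$$
Cohomology is taken with complex coefficients.

Fix a finite dimensional $\Z_2$-graded vector space $V$, an even nondegenerate
graded-symmetric form $\eta$, and an even vector $\one$. A {\em CohFT with unit}
\cite{KM,PZ} is a collection of even tensors
$$\Omega_{g,n}\in H^*(\oM_{g,n})\otimes (V^*)^{\otimes n}$$
subject to three axioms.
\begin{enumerate}
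\item[(i)] $\Omega_{g,n}$ is $S_n$-invariant in the graded sense.
\item[(ii)] $q^*\Omega_{g,n}$ and $r^*\Omega_{g,n}$ are obtained from
$\Omega_{g-1,n+2}$ and $\Omega_{g_1,n_1+1}\otimes\Omega_{g_2,n_2+1}$ by
contracting the two glued markings with $\eta^{-1}$.
\item[(iii)] $\Omega_{g,n+1}(v_1,\ldots,v_n,\one)=p^*\Omega_{g,n}(v_1,\ldots,v_n)$
and $\Omega_{0,3}(v_1,v_2,\one)=\eta(v_1,v_2)$.
\end{enumerate}
All CohFTs below have a unit. To avoid writing Koszul signs, we extend scalars
to an auxiliary exterior algebra and evaluate tensors on even vectors.

The rule $\eta(v_1v_2,v_3)=\Omega_{0,3}(v_1,v_2,v_3)$ makes $V$ a
graded-commutative Frobenius algebra $A$. We then call $\Omega$ a CohFT {\em on}
$A$. Every such algebra carries a unique CohFT of cohomological degree 0,
\begin{equation}\label{tft}
\omega_{g,n}(v_1,\ldots,v_n)=\eta(v_1\cdots v_n\,H^g,\one)\,,
\end{equation}
where $\eta(H,a)$ is the supertrace of multiplication by $a$.

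\subsection{Tautological cohomology}\label{taut}
Let $RH^*(\oM_{g,n})\subset H^*(\oM_{g,n})$ be the tautological ring
\cite{FP,GP}.

\begin{definition}
A CohFT is {\em tautological} if all of its values lie in the tautological ring.
Two CohFTs on $A$ are {\em numerically equivalent} if they have the same
descendent integrals
$$\int_{\oM_{g,n}}\Omega_{g,n}(v_1,\ldots,v_n)\,\psi_1^{k_1}\cdots\psi_n^{k_n}\,.$$
\end{definition}

The ring $RH^*$ is spanned by push-forwards of monomials in $\psi$ classes under
forgetful and gluing maps. By axioms (ii) and (iii), numerically equivalent
CohFTs therefore have the same pairing with every tautological class.

\subsection{The converse}
The Givental--Teleman classification \cite{Giv,Tel} describes all CohFTs on a
semisimple algebra. They are tautological and are determined by their descendent
integrals. Pandharipande and Zvonkine \cite{PZ} found the first non-tautological
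CohFT with unit, on the cohomology ring of a curve of genus 11. We ask for which
Frobenius algebras the conclusions of the classification hold.

\begin{theorem}\label{main}
The following conditions on a Frobenius algebra $A$ are equivalent:
\begin{enumerate}
\item[(a)] $A$ is semisimple,
\item[(b)] numerically equivalent CohFTs on $A$ are equal,
\item[(c)] every CohFT on $A\otimes A\otimes A$ is tautological.
\end{enumerate}
\end{theorem}

For example, (b) already fails for $\C[x]/(x^2)$. The tensor cube in (c) is
needed only for very special algebras. Call a local Frobenius algebra
{\em exceptional} if it is purely even and is isomorphic, as an algebra, to one of
\begin{enumerate}
\item[$\bullet$] $\C[x]/(x^k)$ with $k\geq1$,
\item[$\bullet$] $\C[x,y]/(xy,\,y^2-x^k)$ with $k\geq2$,
\item[$\bullet$] $\C[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2)$.
\end{enumerate}
These are the Milnor algebras of types $A$ and $D$ and the cohomology ring of
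the del Pezzo surface of degree 7.

\begin{theorem}\label{list}
If $A$ has a local factor which is not exceptional, then there is a
non-tautological CohFT on $A$ which is numerically equivalent to $\omega$.
\end{theorem}

Theorem \ref{list} applies to every algebra with a nonzero odd part, such as the
cohomology of an elliptic curve. It also applies to every local algebra which
requires at least 4 generators, and to $H^*(\mathbb{P}^1\times\mathbb{P}^2)$.

\subsection{Gromov--Witten theory}
The construction also deforms CohFTs of geometric origin. Let $\Omega^X$ be the
Gromov--Witten CohFT of a connected nonsingular projective variety $X$, with
coefficients in the Novikov ring.

\begin{theorem}\label{gw}
Let $X$ have nef canonical class and dimension at least 3. There is a nonzero
system of tensors $\Lambda$, vanishing in genus 0, such that
$$\Omega^X+t\Lambda\,,\qquad t\in\C\,,$$
are numerically equivalent CohFTs. If $X$ is a threefold, or more generally if
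$b_1+b_3>0$ or $b_2\geq 2$, then $\Lambda$ can be chosen so that at most one of
these CohFTs is tautological.
\end{theorem}

In particular, the CohFT axioms and the descendent integrals in all genera do not
determine the Gromov--Witten classes of the quintic threefold.

\subsection{Minimal classes}
Following \cite{PZ}, a class on $\oM_{g,n}$ is {\em minimal} if its pull-backs
under all maps $q$ and $r$ vanish. The idea of adding a minimal class to a
topological theory along an isotropic subspace is due to Pandharipande and
Zvonkine. It was placed in a general deformation theory by Dotsenko, Shadrin,
Vaintrob, and Vallette \cite{DSVV}. In \cite{PZ}, the algebra is designed to fit
the class. Here the theory to be deformed is given. We find the isotropic
subspace in the last two steps of its socle filtration, and we must then find
minimal classes with enough symmetry to fit this subspace.

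The three kinds of classes which we need are collected in the Appendix. They come
from known geometry: cusp forms in genus 1, the divisor calculations of Harris
and Mumford \cite{HM} and Logan \cite{Log} in genus 7, and the bielliptic cycles
of Graber and Pandharipande \cite{GP} and van Zelm \cite{vZ} in genus 12.

\subsection{What is not proven}
The central question raised in \cite{PZ} is whether $\Omega^X$ itself can be
non-tautological. We do not settle it. The theories of Theorem \ref{gw} are not
claimed to be geometric, and in general they violate the dimension axiom of
Gromov--Witten theory.

We also do not prove that the tensor cube can be removed from Theorem \ref{main}
for the exceptional algebras. By Remark \ref{last}, a single non-tautological
minimal class of even degree on some $\oM_g$ would suffice.

\section{Construction of $\Omega^\Gamma$}

\subsection{Decoupled states}
Let $\Omega$ be a CohFT with state space $(V,\eta,\one)$. Let $s\in V$ be even,
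let $W\subset V$ be a graded subspace, and suppose
$$\eta(s,\one)=1\,,\qquad \eta(W,\one)=0\,.$$
Write $\eps=\eta(s,\cdot\,)$ and $U=\C s\oplus W$.

\begin{definition}
The pair $(s,W)$ is {\em decoupled} if the following conditions hold.
\begin{enumerate}
\item[(D1)] $\eta(U,U)=0$.
\item[(D2)] $\Omega_{g,n+1}(u,v_1,\ldots,v_n)=0$ for all $u\in U$ and $g\geq1$.
\item[(D3)] For all $w\in W$ and $n\geq2$,
\begin{eqnarray*}
\Omega_{0,n+1}(s,v_1,\ldots,v_n)&=&\prod_{j}\eps(v_j)\,,\\
\Omega_{0,n+1}(w,v_1,\ldots,v_n)&=&\sum_i\eta(w,v_i)\prod_{j\neq i}\eps(v_j)\,.
\end{eqnarray*}
\end{enumerate}
\end{definition}

We allow $W=0$. We identify $V$ with $V^*$ by $\eta$, so an element of
$U^{\otimes n}$ is a multilinear form on $V$.

\subsection{The deformed theory}
Let $H^*_{\min}(\oM_{g,m})$ be the space of minimal classes. A {\em minimal
system} $\Gamma$ is a collection of even $S_m$-invariant tensors
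$$\Gamma_{g,m}\in H^*_{\min}(\oM_{g,m})\otimes W^{\otimes m}\,,\qquad
g\geq1\,,\quad 2g-2+m>0\,.$$
No compatibility between different $(g,m)$ is required.

For $I\subset\{1,\ldots,n\}$ with $2g-2+|I|>0$, let $p_I$ forget the markings
outside $I$. Set $\Lambda_{0,n}=0$ and, for $g\geq1$,
\begin{equation}\label{lambda}
\Lambda_{g,n}(v_1,\ldots,v_n)=
\sum_I\,p_I^*\,\Gamma_{g,|I|}\big((v_i)_{i\in I}\big)\prod_{j\notin I}\eps(v_j)\,.
\end{equation}
By construction,
\begin{equation}\label{inU}
\Lambda_{g,n}\in H^*(\oM_{g,n})\otimes U^{\otimes n}\,.
\end{equation}

\begin{theorem}\label{construct}
If $(s,W)$ is decoupled, then $\Omega^\Gamma=\Omega+\Lambda$ is a CohFT for every
minimal system $\Gamma$.
\end{theorem}

Axiom (i) is clear from \eqref{lambda}. For axiom (iii), insert $\one$ at the
last marking. The terms in which $I$ contains this marking vanish, since
$\eta(W,\one)=0$. The other terms sum to $p^*\Lambda_{g,n}$, since
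$\eps(\one)=1$. It remains to check axiom (ii).

\subsection{CohFT axiom (ii) for $\Omega^\Gamma$}
Nothing has changed in genus 0, so let $g\geq1$.

For each $I$, the composition $p_I\circ q$ factors through the non-separating
gluing map to $\oM_{g,|I|}$. Hence $q^*\Lambda_{g,n}=0$ by minimality. The
contraction of $\Lambda_{g-1,n+2}$ in its last two slots also vanishes, by
\eqref{inU} and (D1). So the axiom holds for $q$.

Next, let $r$ distribute the markings into sets $N_1$ and $N_2$ on components of
genera $g_1$ and $g_2$. Write $\langle\,,\rangle$ for the contraction at the
node. As $\Omega$ satisfies axiom (ii), we must show
\begin{equation}\label{sep}
r^*\Lambda=\langle\Lambda,\Omega\rangle+\langle\Omega,\Lambda\rangle
+\langle\Lambda,\Lambda\rangle\,.
\end{equation}
The last term vanishes by \eqref{inU} and (D1). In the other two terms, the
contraction inserts vectors of $U$ into $\Omega$.

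If $g_1,g_2\geq1$, the right side of \eqref{sep} vanishes by (D2). Neither side
of the node is contracted by $p_I$, so $p_I\circ r$ factors through a separating
gluing map. The left side then vanishes by minimality.

By symmetry, we may now assume $g_1=g$ and $g_2=0$. Only
$\langle\Lambda,\Omega\rangle$ survives on the right. Let $\bullet$ be the node
on the genus $g$ side, and expand $\Lambda$ on that side as a sum over
$J\subset N_1\cup\{\bullet\}$. The terms of $r^*\Lambda$ are of three types.
\begin{enumerate}
\item[$\bullet$] If $|I\cap N_2|\geq2$, the rational tail is not contracted by
$p_I$. The term vanishes by minimality.
\item[$\bullet$] If $I\cap N_2=\emptyset$, let $J=I$. Then
$p_I\circ r=p_J\circ\mathrm{pr}_1$. In the $J$-term of
$\langle\Lambda,\Omega\rangle$, the vector $s$ is inserted on the tail. By (D3),
the tail contributes $\prod_{j\in N_2}\eps(v_j)$, so the $J$-term equals the
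$I$-term.
\item[$\bullet$] If $I\cap N_2=\{i\}$, let $J=(I\setminus\{i\})\cup\{\bullet\}$.
Again $p_I\circ r=p_J\circ\mathrm{pr}_1$, with $\bullet$ renamed $i$. In the
$J$-term, vectors of $W$ are inserted on the tail. By (D3), the result is
$$\sum_{i\in N_2}p_J^*\,\Gamma_{g,|J|}\big((v_k)_{k\in J\cap N_1},v_i\big)
\prod_{j\in (N_1\cup N_2)\setminus(J\cup\{i\})}\eps(v_j)\,,$$
which is the sum of the $I$-terms associated to $J$.
\end{enumerate}
Every $J$ is accounted for exactly once. This proves \eqref{sep} and Theorem
\ref{construct}. \qed

\subsection{Values and descendent integrals}
Call a class on $\oM_{g,m}$ {\em null} if it pairs to zero with all of
$RH^*(\oM_{g,m})$.

\begin{proposition}\label{values}
Let $\Gamma$ be a minimal system.
\begin{enumerate}
\item[(a)] If $\Gamma\neq0$, then $\Omega^\Gamma\neq\Omega$.
\item[(b)] If $\Gamma$ has a non-tautological value, then $\Omega^{t\Gamma}$ is
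tautological for at most one $t\in\C$.
\item[(c)] If all values of $\Gamma$ are null, then $\Omega^\Gamma$ is
numerically equivalent to $\Omega$.
\end{enumerate}
\end{proposition}

\paragraph{Proof.}
We have $V=\C\one\oplus\ker\eps$, and $\Gamma$ vanishes whenever $\one$ is
inserted. So every value of $\Gamma$ is attained on inputs in $\ker\eps$. On such
inputs, $\Lambda_{g,m}=\Gamma_{g,m}$. Parts (a) and (b) follow. For (c), let
$\gamma$ be a value of $\Gamma$ and let $\tau$ be a monomial in $\psi$ classes.
Then $\int p_I^*\gamma\cdot\tau=\int\gamma\cdot p_{I*}\tau=0$, since $p_{I*}\tau$
is tautological. \qed

\begin{remark}
{\em The theories of \cite{PZ} are the case where $\Omega$ is the topological
theory of a curve, $W$ is a Lagrangian subspace of its $H^1$, and a single
$\Gamma_{g,m}$ is nonzero. The arguments of this section apply unchanged when
$\Omega$ has coefficients in a Novikov ring.}
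\end{remark}

\section{Deformations}

\subsection{Deformations of topological theories}
Let $A$ be a non-semisimple Frobenius algebra. It is an orthogonal product of
local algebras. Choose a local factor $B\neq\C$, with maximal ideal $\m$. Let
$\eps:A\to B/\m=\C$ be the associated character, and define $s\in B$ by
$\eta(s,\cdot\,)=\eps$. The annihilator of $\m$ in $B$ is $\m^\perp=\C s$. As
$\m\neq0$, the element $s$ is not invertible in $B$, so $s\in\m$.

\begin{proposition}\label{dec}
Let $W\subset\m$ be a graded subspace with
\begin{equation}\label{Wcond}
\eta(W,\one)=\eta(W,\m^2)=\eta(W,W)=0\,.
\end{equation}
Then $(s,W)$ is decoupled for $\omega$.
\end{proposition}

\paragraph{Proof.}
Since $U\subset\m$, we have $\eta(s,U)=0$, which gives (D1). For $u\in U$ and
$v\in A$, the product $uv$ is nilpotent, so
$$\eta(Hu,v)=\mathrm{str}(uv)=0\,.$$
Hence $HU=0$, and (D2) follows from \eqref{tft}. Finally,
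$\omega_{0,n+1}(u,v_1,\ldots,v_n)=\eta(u,v_1\cdots v_n)$ depends only on the
images of the $v_i$ in $B/\m^2=\C\oplus\m/\m^2$. Expanding the product there
gives (D3). \qed

\begin{proposition}\label{alg}
If $B$ is not exceptional, then \eqref{Wcond} holds either for an odd line
$W\subset\m$ or for an even plane $W\subset\m$.
\end{proposition}

\paragraph{Proof.}
Suppose first that $B$ has a nonzero odd part. Then so does $\m/\m^2$, since
otherwise $B$ would be generated by even elements. Hence there is an odd vector
$0\neq w\in B$ orthogonal to $\m^2$. The form $\eta$ is even and is skew on odd
vectors, so $W=\C w$ satisfies \eqref{Wcond}.

Now let $B$ be even, and let $e=\dim\m/\m^2$. If $e=1$, then
$B\cong\C[x]/(x^k)$. So $e\geq2$. The annihilator of $\m$ has dimension 1, hence
$\m^2\neq0$. The ideal
$$N=(\m^2)^\perp=\mathrm{Ann}_B(\m^2)$$
is therefore contained in $\m$. It has dimension $e+1$, and we can write
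$$N=\C s\oplus N_0\,,\qquad N_0=\{w\in N\ |\ \eta(w,\one)=0\}\,.$$
Let $\rho$ be the rank of $\eta$ on $N_0$. A maximal isotropic subspace of $N_0$
has dimension $e-\lceil\rho/2\rceil$. We obtain the required plane unless $e=2$
and $\rho\geq1$, or $e=\rho=3$. We show that $B$ is exceptional in these two
cases.

For $w\in N$ and $a\in\m$, the product $wa$ is annihilated by $\m$. Hence
\begin{equation}\label{prod}
wa=\eta(w,a)\,s\,.
\end{equation}
A subspace of $N_0$ on which $\eta$ is nondegenerate meets $\m^2=N^\perp$
trivially, and so injects into $\m/\m^2$.
\begin{enumerate}
\item[$\bullet$] If $e=\rho=3$, an orthonormal basis $x,y,z$ of $N_0$ generates
$B$. By \eqref{prod}, we obtain the third exceptional algebra.
\item[$\bullet$] If $e=2$ and $\rho\geq1$, choose $y\in N_0$ with $\eta(y,y)=1$.
Complete $y$ to a pair of generators $x,y\in\m$ with $\eta(x,y)=0$. By
\eqref{prod}, $xy=0$ and $y^2=s$. The last nonzero power $x^k$ is annihilated by
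$\m$, so we may rescale $x$ to have $x^k=s$. As $x\notin\m^2$, we have $k\geq2$.
The elements $1,y,x,\ldots,x^k$ form a basis, and
$B\cong\C[x,y]/(xy,y^2-x^k)$. \qed
\end{enumerate}

\subsection{Three minimal systems}\label{systems}
The Appendix provides the following nonzero classes, all minimal and null:
\begin{enumerate}
\item[$\bullet$] $\phi\in H^{11,0}(\oM_{1,11})$, on which $S_{11}$ acts by the sign,
\item[$\bullet$] $\theta\in H^{32,0}(\oM_{7,14})$, invariant under $S_7\times S_7$,
\item[$\bullet$] $\gamma\in H^{44}(\oM_{12})$.
\end{enumerate}
The first two are non-tautological because of their Hodge types. Each class gives
a minimal system with one nonzero member.
\begin{enumerate}
\item[(S1)] For $W=0$, take $\Gamma_{12,0}=\gamma$.
\item[(S2)] For an odd line $W=\C w$, take
$\Gamma_{1,11}=\phi\otimes w^{\otimes11}$. This tensor is even. It is invariant
because both factors transform by the sign.
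\item[(S3)] For an even plane $W$ with basis $w_1,w_2$, take
$$\Gamma_{7,14}=\sum_{\sigma\in S_{14}/(S_7\times S_7)}
\sigma\big(\theta\otimes w_1^{\otimes7}\otimes w_2^{\otimes7}\big)\,.$$
The coefficient of $w_1^{\otimes7}\otimes w_2^{\otimes7}$ is $\theta$, so
$\theta$ is a value.
\end{enumerate}

\paragraph{Proof of Theorem \ref{list}.}
By Propositions \ref{dec} and \ref{alg}, we may apply Theorem \ref{construct} to
$\omega$ with (S2) or (S3). The genus 0 part is unchanged, so $\omega^\Gamma$ is
a CohFT on $A$. It is numerically equivalent to $\omega$ by Proposition
\ref{values}(c). Since $\omega$ is tautological, $\omega^\Gamma$ is not, by
Proposition \ref{values}(b). \qed

\subsection{Proof of Theorem \ref{main}}
Suppose $A$ is not semisimple, and let $B\neq\C$ be a local factor. By
Proposition \ref{dec}, the pair $(s,0)$ is decoupled. The system (S1) gives a
CohFT on $A$ which differs from $\omega$ but is numerically equivalent to it. So
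(b) fails. The algebra $B^{\otimes3}$ is a local factor of $A^{\otimes3}$. It
requires at least 3 generators and has dimension at least 8, so it is not
exceptional. By Theorem \ref{list}, (c) fails.

Suppose now that $A$ is semisimple. We use Teleman's theorem \cite{Tel} in the
form of \cite[Theorem 7]{Pan}: every CohFT on $A$ equals $R.\omega$ for a
symplectic series
$$R(z)\in\mathrm{Id}+z\,\mathrm{End}(A)[[z]]\,.$$
Here $R.\omega$ is the sum over stable graphs of \cite[Section 2]{PPZ}. Its terms
are tautological. Since $A^{\otimes3}$ is also semisimple, (c) holds.

To prove (b), let $R.\omega$ and $\widetilde R.\omega$ be numerically equivalent.
If $R\neq\widetilde R$, write
$$\widetilde R^{-1}(z)-R^{-1}(z)=b\,z^k+O(z^{k+1})\,,\qquad b\neq0\,,\quad k\geq1\,.$$
In the graph sum, the legs carry $R^{-1}(\psi_i)$ and the translation is
$z(\one-R^{-1}(z)\one)$. So the part of
$(\widetilde R.\omega-R.\omega)_{g,n}(v_1,\ldots,v_n)$ in $H^{2k}$ is
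\begin{equation}\label{diff}
\sum_i\omega_{g,n}(v_1,\ldots,bv_i,\ldots,v_n)\,\psi_i^k
-\omega_{g,n+1}(v_1,\ldots,v_n,b\one)\,\kappa_k
\end{equation}
plus classes pushed forward from the boundary. By Section \ref{taut}, the class
\eqref{diff} pairs to zero with every minimal tautological class.

We test with the minimal classes of \cite{BSZ}. For $g\geq2$ and $n=1,2$, the
classes $\lambda_g\lambda_{g-1}\psi_i$ are minimal on $\oM_{g,n}$. By \cite{Fab},
$$c_g=\int_{\oM_{g,1}}\lambda_g\lambda_{g-1}\psi_1^{g-1}\neq0\,,$$
and the string and dilaton equations give
\begin{equation}\label{nums}
\int_{\oM_{g,2}}\lambda_g\lambda_{g-1}\psi_1^{g}=c_g\,,\qquad
\int_{\oM_{g,2}}\lambda_g\lambda_{g-1}\psi_1^{g-1}\psi_2=(2g-1)\,c_g\,.
\end{equation}
Let $e_i$ be the primitive idempotents of $A$. Write $h_i=\eta(e_i,e_i)\neq0$ and
$be_j=\sum_ib_{ij}e_i$.
\begin{enumerate}
\item[$\bullet$] Take $g=k+1$ and inputs $(e_i,e_j)$ with $i\neq j$. Then
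\eqref{diff} equals
$$b_{ji}h_j^{1-g}\,\psi_1^{g-1}+b_{ij}h_i^{1-g}\,\psi_2^{g-1}\,.$$
By \eqref{nums}, the pairing of $\psi_1^{g-1},\psi_2^{g-1}$ with the two test
classes is nondegenerate. Hence $b_{ij}=0$.
\item[$\bullet$] Take $g=k+2$ and the single input $e_i$. Then \eqref{diff}
equals $b_{ii}h_i^{1-g}(\psi_1^{g-2}-\kappa_{g-2})$. By \eqref{nums},
$$\int_{\oM_{g,1}}\lambda_g\lambda_{g-1}\psi_1\,(\psi_1^{g-2}-\kappa_{g-2})
=c_g-(2g-1)c_g\neq0\,.$$
Hence $b_{ii}=0$.
\end{enumerate}
We conclude $b=0$, a contradiction. \qed

\subsection{Deformations of Gromov--Witten theories}

\paragraph{Proof of Theorem \ref{gw}.}
Let $d=\dim X\geq3$. For $(g,\beta)\neq(0,0)$ with $\beta$ effective or zero, the
virtual class of $\oM_{g,1}(X,\beta)$ has complex dimension
$$(1-g)(d-3)-K_X\cdot\beta+1\ \leq\ d-2\,.$$
It is therefore annihilated by $\mathrm{ev}_1^*u$ for every $u\in H^{\geq2d-3}(X)$.
Virtual classes pull back under forgetful maps \cite{Beh}, so the same vanishing
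holds with any number of additional markings. Thus only $(g,\beta)=(0,0)$
contributes when $u$ is inserted:
\begin{equation}\label{classical}
\Omega^X_{g,n+1}(u,v_1,\ldots,v_n)=
\begin{cases}\int_Xu\,v_1\cdots v_n&\text{if }g=0\,,\\ 0&\text{if }g\geq1\,.\end{cases}
\end{equation}

Let $s$ be the class of a point and let $\m=H^{>0}(X)$, with the cup product. By
\eqref{classical}, the pair $(s,W)$ is decoupled for $\Omega^X$ whenever
$W\subset H^{\geq2d-3}(X)$ satisfies \eqref{Wcond}. The choice $W=0$ with the
system (S1) proves the first assertion, by Theorem \ref{construct} and
Proposition \ref{values}.

For the second assertion, choose $W$ as follows.
\begin{enumerate}
\item[$\bullet$] If $b_1>0$, take a line in $H^{2d-1}(X)$.
\item[$\bullet$] If $b_1=0$ and $b_3>0$, take a line in $H^{2d-3}(X)$.
\item[$\bullet$] If $b_1=0$ and $b_2\geq2$, take a plane in $H^{2d-2}(X)$.
\end{enumerate}
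We always have $\m^2\subset H^{\geq2}$, and $\m^2\subset H^{\geq4}$ if $b_1=0$.
So $W$ is orthogonal to $\one$ and to $\m^2$. The lines are isotropic because they
are odd, and the plane is isotropic because $4d-4>2d$. Now apply Theorem
\ref{construct} and Proposition \ref{values} with (S2) or (S3).

Finally, a threefold with nef canonical class satisfies $K_X\cdot c_2(X)\geq0$
by \cite{Miy}. Hence
$$1-h^{0,1}+h^{0,2}-h^{0,3}=-\tfrac{1}{24}K_X\cdot c_2(X)\leq0\,,$$
which forces $b_1+b_3>0$. \qed

\section*{Appendix: Three minimal classes}

\subsection*{A1. Genus 1}
Let $\alpha\in H^{D,0}(\oM_{g,n})$, where $D=3g-3+n>0$. The boundary has dimension
$D-1$, so $\alpha$ is minimal. The product of $\alpha$ with a class of type
$(k,k)$ vanishes for $k>0$. In particular, $\alpha$ is null and is annihilated by
every $\psi$ class. The same holds for $\overline\alpha$.

The discriminant $\Delta$ defines a nonzero class $\phi\in H^{11,0}(\oM_{1,11})$,
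see \cite[Section 2]{FP}. If the markings are $z_1,\ldots,z_{11}\in\C/(\Z+\tau\Z)$,
then
$$\phi=\Delta(\tau)\,d\tau\wedge d(z_1-z_{11})\wedge\cdots\wedge d(z_{10}-z_{11})\,.$$
The last ten factors span the standard representation of $S_{11}$, so $\phi$
transforms by the sign.

\subsection*{A2. Genus 7}
The following decomposition of the canonical class is of the kind used by Logan
\cite{Log} and by Farkas and Verra \cite{FV} to study Kodaira dimensions. We need
a section of the canonical bundle itself, together with its symmetry.

\begin{proposition}
There is a nonzero class $\theta\in H^{32,0}(\oM_{7,14})$ which is invariant under
$S_7\times S_7$.
\end{proposition}

\paragraph{Proof.}
The Picard groups of the stacks $\oM_7$ and $\oM_{7,14}$ are freely generated by
$\lambda$, the $\psi$ classes, and the boundary divisors \cite{AC}. The canonical
class of $\oM_{7,14}$ is
$$K=13\lambda+\sum_{i=1}^{14}\psi_i-2\delta\,,$$
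where $\delta$ is the total boundary \cite{HM,Log}. By \cite{HM}, the closure of
the tetragonal locus in $\oM_7$ has class
$$15\lambda-2\delta_0-9\delta_1-15\delta_2-18\delta_3\,.$$
Let $\mathbb{E}$ be the Hodge bundle. We obtain a nonzero section $F$ of
$(\det\mathbb{E})^{15}$ which vanishes at least twice along every boundary divisor
of $\oM_7$.

Let $L_i$ be the cotangent lines. Let $\sigma_1$ and $\sigma_2$ be the determinants
of the evaluation maps
$$\mathbb{E}\to L_1\oplus\cdots\oplus L_7\,,\qquad
\mathbb{E}\to L_8\oplus\cdots\oplus L_{14}\,.$$
Both are nonzero, since general points impose independent conditions on
differentials. The product $\theta=F\sigma_1\sigma_2$ is a nonzero section of the
line bundle $K+2\delta$.

The factor $F$ vanishes at least twice along every boundary divisor of
$\oM_{7,14}$ except those of rational tails. A section of the dualizing sheaf is
zero on a rational tail. So every marking on the tail gives a vanishing row in one
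of the two evaluation matrices. There are at least two such markings, hence
$\sigma_1\sigma_2$ vanishes at least twice along these divisors. We conclude that
$\theta$ is a section of $K$.

Let $\alpha_1,\ldots,\alpha_7$ be a local frame of $\mathbb{E}$. On $\cM_{7,14}$,
the form $\theta$ is the product of a top form on $\cM_7$ with the relative form
$$\bigwedge_{a=1}^7\Big(\sum_{i=1}^{7}\mathrm{pr}_i^*\alpha_a\Big)\wedge
\bigwedge_{a=1}^7\Big(\sum_{i=8}^{14}\mathrm{pr}_i^*\alpha_a\Big)\,,$$
where $\mathrm{pr}_i$ is the map to the universal curve given by the $i$th
marking. This expression is invariant under $S_7\times S_7$. \qed

\subsection*{A3. Genus 12}
Let $\xi:\oM_{1,11}\times\oM_{1,11}\to\oM_{12}$ glue the markings in pairs, and
define
$$\gamma=\xi_*(\phi\otimes\overline\phi)\in H^{44}(\oM_{12})\,.$$
The class $\gamma$ is an unpointed analogue of the minimal classes on $\oM_{2,20}$
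discussed by Petersen in the Appendix to \cite{PZ}.

\begin{proposition}
The class $\gamma$ is minimal, null, and nonzero.
\end{proposition}

\paragraph{Proof.}
By the excess intersection formula \cite[Appendix A]{GP}, the pull-back of $\gamma$
under $q$ or $r$ is a sum of push-forwards of classes of two kinds. In the first,
$\phi\otimes\overline\phi$ is restricted to a boundary divisor of one factor. In
the second, it is multiplied by $-\psi_i\otimes1-1\otimes\psi_i$. Both vanish by
Section A1, so $\gamma$ is minimal.

The pull-back under $\xi$ of a tautological class has tautological K\"unneth
components \cite{GP}. These pair to zero with $\phi\otimes\overline\phi$, so
$\gamma$ is null.

Let $\overline{\mathcal B}\subset\oM_{12}$ be the closure of the bielliptic locus,
of codimension 11. Van Zelm \cite{vZ} shows that the restriction of the cycle
$\xi^*[\overline{\mathcal B}]$ to $\cM_{1,11}\times\cM_{1,11}$ is $a$ times the
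diagonal, for some $a>0$. On the compactification, the difference is an algebraic
cycle supported on the boundary. It pairs to zero with $\phi\otimes\overline\phi$
by minimality. Hence
$$\int_{\oM_{12}}\gamma\cdot[\overline{\mathcal B}]
=a\int_{\oM_{1,11}}\phi\wedge\overline\phi\neq0\,.$$
\qed

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello and M. Cornalba, {\em The Picard groups of the moduli
spaces of curves}, Topology {\bf 26} (1987).

\bibitem{Beh} K. Behrend, {\em Gromov--Witten invariants in algebraic geometry},
Invent. Math. {\bf 127} (1997).

\bibitem{BSZ} A. Buryak, S. Shadrin, and D. Zvonkine, {\em Top tautological group
of $\cM_{g,n}$}, J. Eur. Math. Soc. {\bf 18} (2016).

\bibitem{DSVV} V. Dotsenko, S. Shadrin, A. Vaintrob, and B. Vallette,
{\em Deformation theory of cohomological field theories}, arXiv:2006.01649.

\bibitem{Fab} C. Faber, {\em A non-vanishing result for the tautological ring of
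$\cM_g$}, arXiv:math/9711219.

\bibitem{FP} C. Faber and R. Pandharipande, {\em Tautological and non-tautological
cohomology of the moduli space of curves}, arXiv:1101.5489.

\bibitem{FV} G. Farkas and A. Verra, {\em The classification of universal Jacobians
over the moduli space of curves}, Comment. Math. Helv. {\bf 88} (2013).

\bibitem{Giv} A. Givental, {\em Gromov--Witten invariants and quantization of
quadratic Hamiltonians}, Mosc. Math. J. {\bf 1} (2001).

\bibitem{GP} T. Graber and R. Pandharipande, {\em Constructions of nontautological
classes on moduli spaces of curves}, Michigan Math. J. {\bf 51} (2003).

\bibitem{HM} J. Harris and D. Mumford, {\em On the Kodaira dimension of the moduli
space of curves}, Invent. Math. {\bf 67} (1982).

\bibitem{KM} M. Kontsevich and Yu. Manin, {\em Gromov--Witten classes, quantum
cohomology, and enumerative geometry}, Comm. Math. Phys. {\bf 164} (1994).

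\bibitem{Log} A. Logan, {\em The Kodaira dimension of moduli spaces of curves with
marked points}, Amer. J. Math. {\bf 125} (2003).

\bibitem{Miy} Y. Miyaoka, {\em The Chern classes and Kodaira dimension of a minimal
variety}, Adv. Stud. Pure Math. {\bf 10} (1987).

\bibitem{Pan} R. Pandharipande, {\em Cohomological field theory calculations},
arXiv:1712.02528.

\bibitem{PPZ} R. Pandharipande, A. Pixton, and D. Zvonkine, {\em Relations on
$\oM_{g,n}$ via 3-spin structures}, J. Amer. Math. Soc. {\bf 28} (2015).

\bibitem{PZ} R. Pandharipande and D. Zvonkine, {\em Cohomological field theories
with non-tautological classes}, with an appendix by D. Petersen, arXiv:1802.08981.

\bibitem{Tel} C. Teleman, {\em The structure of 2D semi-simple field theories},
Invent. Math. {\bf 188} (2012).

\bibitem{vZ} J. van Zelm, {\em Nontautological bielliptic cycles}, Pacific J. Math.
{\bf 294} (2018).

\end{thebibliography}

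\end{document}
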